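# Random points in convex bodies: optimal remainders, all intrinsic volumes, and a conjecture of Pólya

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Gusakova, Thäle and Zaporozhets found the best constants comparing the mean distance of two random points in a convex body with its first intrinsic volume. We strengthen both of their inequalities by remainder terms of optimal order and extend them to any number of points. We extend the sharp lower bound to every intrinsic volume and all moments of order at most one, and the sharp upper bound to all moments of order at least one. In the plane we also find the sharp lower bound for the second moment. This proves Pólya's conjecture on perimeter, area and moment of inertia.

## 1. Known and new results

Let $K\subset\mathbb R^d$, $d\ge2$, be a convex body, that is, a compact convex set with interior points. Let $X_1,X_2,\dots$ be independent uniform points in $K$, and let $V_k$ be the $k$-th intrinsic volume. We write $|\cdot|$ for both volume and Euclidean norm. Put
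$$K_n=\operatorname{conv}(X_1,\dots,X_n),\qquad Z_{k,n}(K)=\frac{V_k(K_n)}{V_k(K)}.$$
In particular, $Z_{1,2}(K)=|X_1-X_2|/V_1(K)$.

### Previous work

Bonnet, Gusakova, Thäle and Zaporozhets [1] proved
$$\frac{3d+1}{2(d+1)(2d+1)}<\mathbb E Z_{1,2}(K)<\frac13. \tag{1}$$
The constants are approached by thin double cones and thin boxes. To my knowledge, (1) has not been strengthened since. Later work treats points on the boundary of $K$ [2, 3] and compares them with interior points [4].

The case $k=d$ is the classical problem of Blaschke and Groemer [5]. For $k<d$, sharp lower bounds for $V_k(K_n)$ are known when the *volume* of $K$ is fixed [6, 7]. Those bounds give no uniform lower bound for $\mathbb EZ_{k,n}$.

For a planar convex body with perimeter $P$, area $A$ and polar moment of inertia $I$ about the centroid, $\mathbb E|X_1-X_2|^2=2I/A$. Pólya [8] conjectured that the equilateral triangle maximizes $P^2A/I$. Gastaldello, Henrot and Lucardesi [9] record the conjecture as unsolved, and solve the maximization problem among bodies with two orthogonal axes of symmetry.

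### New results

Let $\varepsilon(K)\in(0,1]$ be the Hausdorff distance from $K$ to the nearest segment, divided by $\operatorname{diam}K$. Put
$$\omega_n(s)=n\big((1-s)^{n-1}-s^{n-1}\big),\qquad a_{d,n}=\int_0^{1/2}\omega_n(s)\big(1-(2s)^{1/d}\big)\,ds,\qquad b_n=\frac{n-1}{n+1}.$$
Then $a_{d,2}$ and $b_2$ are the two constants in (1).

**Theorem 1.** For all $d,n\ge2$ there is $c=c(d,n)>0$ such that every convex body $K\subset\mathbb R^d$ satisfies, with $\varepsilon=\varepsilon(K)$,
$$a_{d,n}+c\,\varepsilon^2\log\frac e\varepsilon\ \le\ \mathbb EZ_{1,n}(K)\ \le\ b_n-c\,\varepsilon .$$
The constants $a_{d,n},b_n$ and the orders of both remainders are optimal: with a larger constant in place of $c$, each inequality is reversed along a family of bodies with $\varepsilon\to0$.

For $1\le k<d$ and $n>k$, let $Y_{d,k,n}=|\operatorname{conv}(\xi_1,\dots,\xi_n)|/|B^k|$. Here the $\xi_i$ are independent, with density $f_0$ proportional to $(1-|x|)^{d-k}$ on the unit ball $B^k\subset\mathbb R^k$. Let $R_n$ be the range of $n$ independent uniform points in $[0,1]$. Its density is $n(n-1)r^{n-2}(1-r)$.

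Part (c) of the next theorem uses the following inequality for the covariance matrix $\Sigma_D$ of a convex body $D\subset\mathbb R^m$:
$$\det\Sigma_D\le\frac{(m!)^2}{(m+1)^{m+1}(m+2)^m}\,|D|^2. \tag{S}$$
Simplices give equality. This is Theorem 1.1 of the recent preprint [10]. Nothing else in this paper depends on it.

**Theorem 2.** Let $1\le k<d$ and $n>k$, and let $\varphi:[0,1]\to\mathbb R$ be continuous and nondecreasing.

(a) If $\varphi$ is concave, then $\mathbb E\varphi(Z_{k,n}(K))\ge\mathbb E\varphi(Y_{d,k,n})$.

(b) If $\varphi$ is convex, then $\mathbb E\varphi(Z_{1,n}(K))\le\mathbb E\varphi(R_n)$. The inequality is strict if $\varphi$ is strictly increasing. In particular,
$$\mathbb E|X_1-X_2|^p<\frac{2}{(p+1)(p+2)}V_1(K)^p\qquad(p\ge1).$$

(c) Given (S) in dimension $k+1$, we have $\mathbb EZ_{k,k+1}(K)^2\le k!\,\big((k+1)(k+2)\big)^{-k}$.

All three bounds are best possible, for every choice of the parameters.

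**Theorem 3.** Every planar convex body with perimeter $P$ satisfies
$$\frac1{54}\le\frac{\mathbb E|X_1-X_2|^2}{P^2}<\frac1{24}.$$
Both constants are optimal. Equality on the left holds exactly for equilateral triangles. Thus $P^2A\le108\,I$, and Pólya's conjecture is true.

The minimizer for the second moment is therefore not degenerate: thin rhombi give only $1/48$. In particular, concavity cannot be dropped in Theorem 2(a).

I do not determine the sharp upper bound for the first moment when $k\ge2$, or the sharp lower bound for the second moment when $d\ge3$.

All the reductions below start from Kubota's formula. Write $M|E$ for the orthogonal projection of a compact convex set $M$ onto a $k$-dimensional subspace $E$. Then
$$V_k(M)=\gamma_{d,k}\int \operatorname{vol}_k(M|E)\,dE, \tag{2}$$
where $dE$ is Haar measure and $\gamma_{d,k}>0$.

## 2. Proof of Theorem 1

### 2.1 Directional deficits

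For $v\ne0$, not necessarily a unit vector, let $h(v)=\max_{x\in K}\langle x,v\rangle$ and $w(v)=h(v)+h(-v)$. Call $h(v)-\langle x,v\rangle$ the *depth* of $x$, and let $K(v,t)$ be the cap of points of $K$ of depth at most $t$. Define $t_v(s)\in[0,w(v)]$ by $|K(v,t_v(s))|=s|K|$, and put
$$T_v(s)=t_v(s)+t_{-v}(s).$$
Then $T_v(0)=0$ and $T_v(1/2)=w(v)$. If $Q$ is the quantile function of $\langle X_1,v\rangle$, then $Q(1-s)-Q(s)=w(v)-T_v(s)$.

**Lemma 4.** The function $r\mapsto t_v(r^d/2)$ is convex on $[0,1]$, and $T_v$ is concave on $[0,1/2]$. Consequently,
$$2s\,w(v)\le T_v(s)\le(2s)^{1/d}w(v)\qquad(0\le s\le1/2).$$

*Proof.* By the Brunn–Minkowski inequality, $t\mapsto|K(v,t)|^{1/d}$ is concave and increasing on $[0,w(v)]$. Its inverse is therefore convex, which is the first claim.

The density $f$ of $\langle X_1,v\rangle$ is log-concave. Hence $f\circ Q$ is concave, since its right derivative $(f'/f)\circ Q$ is nonincreasing (compare [11]). Thus $Q'=1/(f\circ Q)$ is convex on $(0,1)$. The function $T_v'(s)=Q'(s)+Q'(1-s)$ is then convex and symmetric about $1/2$, so it is nonincreasing on $(0,1/2]$.

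The two bounds follow by comparison with chords. ∎

The expected range of $\langle X_1,v\rangle,\dots,\langle X_n,v\rangle$ is
$$N_n(v)=\int_0^1 n\big(s^{n-1}-(1-s)^{n-1}\big)Q(s)\,ds=\int_0^{1/2}\omega_n(s)\big(w(v)-T_v(s)\big)\,ds.$$
Since $\int_0^{1/2}\omega_n(s)(1-2s)\,ds=b_n$, the two directional deficits are
$$U_n(v):=b_nw(v)-N_n(v)=\int_0^{1/2}\omega_n(s)\big(T_v(s)-2s\,w(v)\big)\,ds,$$
$$L_n(v):=N_n(v)-a_{d,n}w(v)=\int_0^{1/2}\omega_n(s)\big((2s)^{1/d}w(v)-T_v(s)\big)\,ds.$$
Both integrands are nonnegative by Lemma 4, and both deficits are homogeneous of degree one. By (2), for some $\gamma_d>0$,
$$b_n-\mathbb EZ_{1,n}=\frac{\gamma_d}{V_1(K)}\int_{S^{d-1}}U_n,\qquad \mathbb EZ_{1,n}-a_{d,n}=\frac{\gamma_d}{V_1(K)}\int_{S^{d-1}}L_n. \tag{3}$$

The ratio
$$\frac{\omega_n(s)}{\omega_2(s)}=\frac n2\sum_{j=0}^{n-2}s^j(1-s)^{n-2-j}$$
is positive and continuous on $[0,1/2]$. So the deficits for $n$ points are bounded above and below by constant multiples of those for two points. **It suffices to prove Theorem 1, including optimality, for $n=2$.**

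Write $U,L,N$ for $U_2,L_2,N_2$. In the rest of this section, $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

### 2.2 A local estimate

The next lemma says that neither deficit can be small on a whole interval of directions.

**Lemma 5.** Suppose $K\subset[0,1]^d$ and $|K|\ge1/d!$. Fix $z_3,\dots,z_d\in[-1,1]$ and put $v(z)=(1,z,z_3,\dots,z_d)$. For $0<\eta\le1$,
$$\frac1{2\eta}\int_{-\eta}^{\eta}U(v(z))\,dz\ge c\eta,\qquad \frac1{2\eta}\int_{-\eta}^{\eta}L(v(z))\,dz\ge c\eta^2 .$$

*Proof.* The volume of a convex body is at most its inradius times its surface area, and the surface area of $K$ is at most $2d$. So $K$ contains a ball of radius $\rho=1/(2d\cdot d!)$.

Let $v=v(z)$ with $|z|\le1$, and write $w=w(v)$. Then $2\rho\le w\le d$. Because $v_1=1$, the density of $\langle X_1,v\rangle$ at a given level equals the volume of the projection of the corresponding section onto $e_1^\perp$, divided by $|K|$. In particular, this density is at most $d!$.

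For $\tau>0$ and a function $F$, put
$$D_\tau F(v)=F(v+\tau e_2)+F(v-\tau e_2)-2F(v).$$

*The upper deficit.* A nonnegative concave function $g$ on $[0,1]$ lies above a tent of height $\max g$. Hence $\int_0^1(1-t)g(t)\,dt\ge\frac16\max g$. With Lemma 4 this gives
$$T_v(s)-2sw\le6U(v)\qquad(0\le s\le 1/2).$$
Take $s\in(U(v)/w,1/2]$, which is possible since $U(v)\le w/3$. Then $T_v(s)\le8sw$. So one of the two caps of relative volume $s$ has depth at most $4sw$.

At some level in this cap the density is at least $1/(4w)\ge1/(4d)$. The projection of that section lies in $[0,1]^{d-1}$ and has volume at least $c_1=1/(4d\cdot d!)$. The section therefore contains points $x,y$ with $x_2-y_2\ge c_1$.

Testing the support function at $x$ and $y$ shows that one of the functions $h(\cdot)$, $h(-\,\cdot)$ has second difference at least $c_1\tau-8sw$ at $v$. The other has nonnegative second difference, by convexity. Letting $s\downarrow U(v)/w$, we obtain
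$$8U(v)\ge c_1\tau-D_\tau w(v).$$
The function $z\mapsto w(v(z))$ is 1-Lipschitz, so telescoping gives $\int_{-\eta}^\eta D_\tau w(v(z))\,dz\le2\tau^2$. Hence
$$8\int_{-\eta}^\eta U(v(z))\,dz\ge2c_1\eta\tau-2\tau^2.$$
The choice $\tau=c_1\eta/2$ proves the first claim.

*The lower deficit.* Let $v=v(0)$ and $\lambda=L(v)$. We first show that
$$\operatorname{diam}K(\pm v,t)\le C_2(t+\lambda)\qquad(t\ge0), \tag{4}$$
where $C_2\ge1$ depends only on $d$.

By Lemma 4, the functions
$$g_\pm(r)=r\,t_{\pm v}(1/2)-t_{\pm v}(r^d/2)$$
are nonnegative and concave on $[0,1]$. The substitution $s=r^d/2$ gives
$$\lambda=d\int_0^1r^{d-1}(1-r^d)\big(g_+(r)+g_-(r)\big)\,dr.$$
Since $g_\pm(r)\ge\min(r,1-r)\max g_\pm$, it follows that $g_\pm\le C\lambda$. The density bound gives $t_{\pm v}(1/2)\ge1/(2\,d!)$. Therefore $r\le C\big(t_{\pm v}(r^d/2)+\lambda\big)$, which means that
$$|K(\pm v,t)|\le C(t+\lambda)^d$$
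for $t\le t_{\pm v}(1/2)$. For larger $t$ this bound is trivial.

For $0<t\le w$, the cap $K(\pm v,t)$ contains a homothetic copy of $K$ with ratio $t/w$, and so a ball of radius $\rho t/d$. Its volume is thus at least $ct^{d-1}$ times its diameter. Consequently its diameter is at most $Ct$ whenever $t\ge\lambda$ and $t>0$; the case $t>w$ is trivial. Caps increase with $t$, so (4) follows.

Fix $x^*\in K(v,0)$. If $x\in K$ has depth $t$ and $|\tau|\le1/C_2$, then (4) gives
$$\langle x,v+\tau e_2\rangle\le h(v)-t+\tau x_2^*+(t+\lambda)=h(v)+\tau x_2^*+\lambda.$$
Hence $D_\tau h(v)\le2\lambda$ for $0<\tau\le1/C_2$. The same argument at $-v$ yields $D_\tau w(v)\le4\lambda$.

Next let $\zeta=X_1-X_2$. Its density is at least $c$ on the ball of radius $\rho$ about the origin. So $(\langle\zeta,v\rangle,\zeta_2,\dots,\zeta_d)$ has density at least $c$ on a cube $[-c,c]^d$. Since $N(v)=\mathbb E|\langle\zeta,v\rangle|$,
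$$D_\tau N(v)=2\,\mathbb E\big(\tau|\zeta_2|-|\langle\zeta,v\rangle|\big)_+\ge c\tau^2\qquad(0<\tau\le1).$$
Finally, $L=N-a_{d,2}w$ and $a_{d,2}\le1/3$. Thus for $0<\tau\le1/C_2$,
$$L(v(\tau))+L(v(-\tau))=2\lambda+D_\tau L(v)\ge(2-4a_{d,2})\lambda+c\tau^2\ge c\tau^2 .$$
Integration over $0<\tau\le\eta/C_2$ proves the second claim. ∎

### 2.3 The remainder terms

We use the classical box construction of Macbeath. Choose $e_1$ along a diameter of $K$, then $e_2$ along a diameter of $K|e_1^\perp$, and so on. Let $l_1\ge\dots\ge l_d$ be these diameters. After a translation, $K\subset\prod_i[0,l_i]$.

The length of the chords parallel to $e_1$ is a concave function on $K|e_1^\perp$ with maximum $l_1$. Hence $|K|\ge l_1\operatorname{vol}_{d-1}(K|e_1^\perp)/d$. By induction, $|K|\ge l_1\cdots l_d/d!$.

Scale so that $l_1=1$, and put $\delta=l_2$. Then $V_1(K)\le d$. Every point of $K$ lies within $\delta$ of the chosen diameter, so $\varepsilon(K)\le\delta$.

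Write $K=\Lambda M$ with $\Lambda=\operatorname{diag}(l_i)$. Lemma 5 applies to $M$, and the deficits of $K$ at $u$ equal those of $M$ at $\Lambda u$. Consider
$$u=(\theta,y_2,\dots,y_d)\in\Omega:=[\delta,e]\times[-1,1]^{d-1}.$$
Then $\Lambda u=\theta(1,z,z_3,\dots,z_d)$, where $z=\delta y_2/\theta$ and $|z_i|\le1$. Integrate first in $y_2$, using Lemma 5 with $\eta=\delta/\theta$. For the deficits of $K$ this gives
$$\int_\Omega U\ge c\int_\delta^e\theta\cdot\frac\delta\theta\,d\theta\ge c\delta,\qquad \int_\Omega L\ge c\int_\delta^e\theta\cdot\frac{\delta^2}{\theta^2}\,d\theta=c\delta^2\log\frac e\delta .$$
By homogeneity and nonnegativity, each integral over $\Omega$ is at most $C$ times the corresponding integral over the sphere. The function $x^2\log(e/x)$ increases on $(0,1]$. So (3) gives both inequalities of Theorem 1.

### 2.4 Optimality

In both examples below, $\varepsilon(K)$ is comparable to $\delta$ as $\delta\to0$.

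For $K=[0,1]\times[0,\delta]^{d-1}$ we have $V_1(K)=1+(d-1)\delta$ and $\mathbb E|X_1-X_2|\ge1/3$. Hence $\mathbb EZ_{1,2}\ge1/3-C\delta$.

For $K=\{(x,y)\in\mathbb R\times\mathbb R^{d-1}:|x|+|y|/\delta\le1\}$ we have $V_1(K)\ge2$ and $L(e_1)=0$. The first coordinate $\zeta_1$ of $X_1-X_2$ thus satisfies $\mathbb E|\zeta_1|=2a_{d,2}$, and it has a bounded density independent of $\delta$. Therefore
$$\mathbb E|X_1-X_2|\le\mathbb E\sqrt{\zeta_1^2+4\delta^2}\le2a_{d,2}+\mathbb E\min\Big(2\delta,\frac{2\delta^2}{|\zeta_1|}\Big)\le2a_{d,2}+C\delta^2\log\frac e\delta.$$
This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

For a $k$-dimensional subspace $E$, put $Z_E=\operatorname{vol}_k(K_n|E)/\operatorname{vol}_k(K|E)$. By (2),
$$Z_{k,n}(K)=\int Z_E\,d\nu(E),\qquad d\nu(E)=\frac{\gamma_{d,k}\operatorname{vol}_k(K|E)}{V_k(K)}\,dE,$$
and $\nu$ is a nonrandom probability measure. By Jensen's inequality, it suffices to prove each bound for every $Z_E$.

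Let $f$ be the density of the projection of $X_1$ onto $E$. By Brunn's principle, $f^{1/(d-k)}$ is concave on $K|E$. In particular, $f$ is log-concave.

### 3.1 Part (a)

We prove that $Z_E$ stochastically dominates $Y_{d,k,n}$. Scale so that $\operatorname{vol}_k(K|E)=|B^k|$. We use two known facts.

* **Rogers–Shephard [12].** If $\theta$ is a unit vector and $y_i\in\theta^\perp$, then $F(t_1,\dots,t_n)=|\operatorname{conv}\{y_i+t_i\theta\}|$ is an even convex function on $\mathbb R^n$.
* **Paouris–Pivovarov [7].** Replacing the common density $f$ of independent points $\xi_i\in\mathbb R^k$ by its symmetric decreasing rearrangement $f^*$ does not decrease $\mathbb P(|\operatorname{conv}(\xi_1,\dots,\xi_n)|\le\alpha)$, for any $\alpha$.

It remains to compare $f^*$ with $f_0$. Applying Brunn–Minkowski to the level sets shows that $f^*(x)=g(|x|)^{d-k}$ on $B^k$, with $g$ nonnegative and concave on $[0,1)$. Thus $g(r)/(1-r)$ is nondecreasing. So $f^*-f_0$ is nonpositive inside some centred ball and nonnegative outside it. Its integral is zero, and hence
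$$\int Gf^*\le\int Gf_0 \tag{5}$$
for every bounded radial nonincreasing function $G$.

Suppose $\xi_2,\dots,\xi_n$ are independent and have radial nonincreasing densities. We claim that (5) applies to
$$G(x)=\mathbb P\big(|\operatorname{conv}(x,\xi_2,\dots,\xi_n)|\le\alpha\big).$$
This function is clearly radial. Put $x=t_1\theta$ and $\xi_i=y_i+t_i\theta$, and condition on the $y_i\in\theta^\perp$. The conditional law of $(t_2,\dots,t_n)$ is a mixture of uniform laws on centred boxes $B$. Each set $\{F\le\alpha\}\cap(\mathbb R\times B)$ is convex and origin-symmetric. By Brunn's principle, the volume of its section at $t_1$ is nonincreasing in $|t_1|$. This proves the claim.

Now change the densities of the $n$ points from $f^*$ to $f_0$, one at a time. By (5), the probability that the volume is at most $\alpha$ never decreases. This proves (a).

### 3.2 Part (b)

**Lemma 6.** The range of $n$ independent points with a common log-concave density on $[0,1]$, positive on $(0,1)$, is stochastically dominated by $R_n$.

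*Proof.* Write the density as $e^{-V}$. By truncating, rescaling and passing to a weak limit, we may assume that the convex function $V$ is continuous on $[0,1]$.

Fix $r\in(0,1)$. Let $\Phi(t,\lambda)$ be the probability that the range is at most $r$ when the common density is proportional to $e^{-tV(x)+\lambda x}$, where $t\in[0,1]$ and $\lambda\in\mathbb R$. The function $\Phi$ is smooth and less than $1$. It tends to $1$ as $|\lambda|\to\infty$, uniformly in $t$. So it attains its minimum $\Phi_0$ at some $(t_0,\lambda_0)$.

We claim that $t_0V$ is affine. As in [1], we use a first variation. Suppose $t_0>0$, let the $\xi_i$ have the minimizing density, and put
$$J(x)=\mathbb P\big(\operatorname{range}(x,\xi_2,\dots,\xi_n)\le r\big).$$
This function is positive and continuous on $[0,1]$, and log-concave by Prékopa's theorem. It is not constant, since $J(x)>J(0)$ for small $x>0$. Also $\mathbb EJ(\xi_1)=\Phi_0$. Hence $\{J\ge\Phi_0\}$ is an interval $[a,b]$ with $a<b$, and $J>\Phi_0$ on $(a,b)$.

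At the minimum, $\partial_\lambda\Phi=0$ and $\partial_t\Phi\le0$. These conditions read
$$\mathbb E\big[(J(\xi_1)-\Phi_0)\xi_1\big]=0,\qquad \mathbb E\big[(J(\xi_1)-\Phi_0)V(\xi_1)\big]\ge0.$$
Let $\ell$ be the affine function that agrees with $V$ at $a$ and $b$. By convexity, $(J-\Phi_0)(V-\ell)\le0$ everywhere. Its expectation is nonnegative by the conditions above. So $V=\ell$, which proves the claim.

It remains to treat densities proportional to $e^{\lambda x}$. Let $S(x)=\sinh(x)/x=\frac12\int_{-1}^1e^{xy}\,dy$, a log-convex function with $S\ge1$. Integrating the joint density of the minimum and maximum shows that the density of the range, divided by that of $R_n$, is
$$q(r)=\frac{S\big(n\lambda(1-r)/2\big)\,S(\lambda r/2)^{n-2}}{S(\lambda/2)^n}.$$
This function is log-convex and $q(1)\le1$. Hence $\{q\le1\}$ is an interval containing $1$. The two densities thus cross at most once, in the order that gives the asserted domination. ∎

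After rescaling, Lemma 6 shows that $Z_E$ is stochastically dominated by $R_n$ for every line $E$. This gives the inequality in (b). By Theorem 1, $\mathbb EZ_E<\mathbb ER_n$ on a set of positive $\nu$-measure. On that set, $\mathbb E\varphi(Z_E)<\mathbb E\varphi(R_n)$ for strictly increasing $\varphi$, which gives strictness.

### 3.3 Part (c)

We use a variant of Ball's bodies [13]. Put $m=k+1$ and $W=f^{-1/(m+2)}$. Then $W$ is convex on the interior of $K|E$. Let $D\subset\mathbb R^m$ be the closure of
$$\{(t,tx):x\in\operatorname{int}(K|E),\ t>0,\ tW(x)\le1\}.$$
Since $(t,y)\mapsto tW(y/t)$ is convex and $f$ is bounded, $D$ is a convex body. It contains the origin.

Integrating in $t$, with Jacobian $t^k$, and using Hölder's inequality, we get
$$|D|=\frac1m\int f^{m/(m+2)}\le\frac1m\operatorname{vol}_k(K|E)^{2/(m+2)},$$
$$\int_Dy\otimes y\,dy=\frac1{m+2}\int(1,x)\otimes(1,x)\,f(x)\,dx.$$
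Let $b$ be the centroid of $D$. Taking determinants in the second identity gives
$$\det\operatorname{Cov}(f)=(m+2)^m|D|^m\big(1+b^{\mathsf T}\Sigma_D^{-1}b\big)\det\Sigma_D .$$
By [14, Theorem 4.1], every $y\in D$ satisfies $(y-b)^{\mathsf T}\Sigma_D^{-1}(y-b)\le m(m+2)$. Apply this at $y=0$ and use (S):
$$\det\operatorname{Cov}(f)\le\frac{(m!)^2|D|^{m+2}}{(m+1)^{m-1}}\le\frac{(k!)^2\operatorname{vol}_k(K|E)^2}{(k+1)^{k+1}(k+2)^k}.$$
The mean squared volume of the simplex spanned by $k+1$ independent points with density $f$ is $\frac{k+1}{k!}\det\operatorname{Cov}(f)$, as one sees by expanding the squared determinant. This proves (c).

### 3.4 Sharpness

Fix a body $M\subset\mathbb R^k\times\mathbb R^{d-k}$, and apply the map $(x,y)\mapsto(x,\delta y)$ to $M$ and to its random points. By continuity of $V_k$, as $\delta\to0$ the variable $Z_{k,n}$ converges almost surely to the variable $Z_E$ of $M$, with $E=\mathbb R^k$.

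For (a), take $M=\{|x|+|y|\le1\}$. For (b), take $M=[0,1]^d$. For (c), take the product of a $k$-simplex and $[0,1]^{d-k}$. In each case bounded convergence gives equality in the limit. ∎

## 4. Proof of Theorem 3

Since $V_1=P/2$ in the plane, the upper bound and its sharpness follow from Theorem 2(b).

For the lower bound, let $\mathbf t$ be the unit tangent of $\partial K$, and let $H$ be the distance from the centroid to the tangent line. Both are defined almost everywhere with respect to arclength $ds$.

**Proposition 7.** For every unit vector $u$,
$$2A\int_{\partial K}\frac{\langle\mathbf t,u\rangle^2}{H}\,ds\le108\operatorname{Var}\langle X_1,u\rangle. \tag{6}$$
If equality holds for some $u$, then $K$ is a triangle.

Up to rotation and normalization, the left side is the quadratic form that defines the Lutwak–Yang–Zhang ellipsoid [15].

To deduce Theorem 3, sum (6) over an orthonormal basis. Since $\int H\,ds=2A$, the Cauchy–Schwarz inequality gives
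$$P^2\le2A\int_{\partial K}\frac{ds}H\le108\,\frac IA=54\,\mathbb E|X_1-X_2|^2.$$
Equality forces $K$ to be a triangle on whose boundary $H$ is constant. On each side $H$ is a third of the corresponding altitude, so the triangle is equilateral. Conversely, the equilateral triangle of side $1$ has $P^2=9$ and $I/A=1/12$, so it gives equality.

### Proof of Proposition 7

Take $u=e_1$ and write $K=\{(x,y):-g_-(x)\le y\le g_+(x)\}$, with $g_\pm$ concave. Let $\beta_\pm(x)$ be the vertical distances from the centroid to the upper and lower tangent lines at $x$. The left side of (6) equals
$$2A\int\Big(\frac1{\beta_+}+\frac1{\beta_-}\Big)dx.$$
Both sides of (6) are multiplied by $a^2$ under $(x,y)\mapsto(ax,by)$. So we may assume that $x$ ranges over $[0,1]$ and that $A=1/2$.

**Step 1: reduction to the chord function.** This step is an analytic form of Blaschke's shaking. Put $\ell=g_++g_-$. For a concave function $g$, write $\mathcal T_xg(t)=g(x)+g'(x)(t-x)$ for its tangent at $x$. Define
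$$\alpha=\int_0^1\ell^2,\qquad \beta(x)=2\int_0^1(\mathcal T_x\ell)\,\ell-\alpha.$$
The centroid of $K$ is $\big(2\int t\,\ell(t)\,dt,\ \int(g_+-g_-)\ell\big)$. Therefore
$$\beta_\pm(x)=\alpha+2\int_0^1(\mathcal T_xg_\pm-g_\pm)\,\ell\ \ge\ \alpha,\qquad \beta_++\beta_-=\alpha+\beta.$$
By convexity of $1/t$,
$$\frac1{\beta_+(x)}+\frac1{\beta_-(x)}\le\frac1\alpha+\frac1{\beta(x)}. \tag{7}$$
Equality requires $\beta_+(x)=\alpha$ or $\beta_-(x)=\alpha$, and hence that $g_+$ or $g_-$ is affine.

**Step 2: reduction to pairs of tents.** For $0<p<1$ let $\ell_p(x)=\min\big(\frac xp,\frac{1-x}{1-p}\big)$. Let $\ell_0(x)=1-x$ and $\ell_1(x)=x$. Since $\ell$ is nonnegative and concave,
$$\ell=\int\ell_p\,d\mu(p),\qquad d\mu=\ell(0)\delta_0+\ell(1)\delta_1-p(1-p)\,\ell''(dp).$$
Here $\mu$ is a probability measure on $[0,1]$, because $\int\ell=\int\ell_p=1/2$.

Both $\alpha$ and $\beta(x)$ are quadratic in $\ell$. For almost every $x$ they are the $\mu\otimes\mu$-averages of
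$$\alpha_{pq}=\int\ell_p\ell_q,\qquad \beta_{pq}(x)=\int(\mathcal T_x\ell_p)\,\ell_q+\int(\mathcal T_x\ell_q)\,\ell_p-\alpha_{pq}.$$
Note that $\beta_{pq}\ge\alpha_{pq}>0$.

The density $2\ell_p$ has mean $(1+p)/3$ and variance $(1-p+p^2)/18$. Hence $108\operatorname{Var}\langle X_1,e_1\rangle=54\,\mathbb E\langle X_1-X_2,e_1\rangle^2$ is the $\mu\otimes\mu$-average of
$$\Gamma_{pq}=3(1-p+p^2)+3(1-q+q^2)+6(q-p)^2.$$
By (7) and Jensen's inequality for $1/t$, it suffices to prove
$$\frac1{\alpha_{pq}}+\int_0^1\frac{dx}{\beta_{pq}(x)}\le \Gamma_{pq}\qquad(0\le p\le q\le1). \tag{8}$$

**Step 3: proof of (8).** If $p=q$, the left side is $3+3p^2+3(1-p)^2=\Gamma_{pp}$. Now let $p<q$, and put
$$b=q-p,\qquad r=1-q,\qquad s=p+r=1-b,\qquad z=pr,\qquad \kappa=\frac{b^2}{b+z}.$$
Then $q(1-p)=b+z$ and $0\le z\le s^2/4$. Direct integration gives $6\alpha_{pq}=2-\kappa$.

Moreover, $6\int(\mathcal T_x\ell_p)\ell_q=3\,\mathcal T_x\ell_p\big(\frac{1+q}3\big)$. This equals $\frac{1+q}p$ for $x<p$ and $\frac{2-q}{1-p}$ for $x>p$. The same formulas hold with $p$ and $q$ interchanged.

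For $x<p$, the Cauchy–Schwarz inequality then gives
$$6\beta_{pq}=\frac{1+b}p+\frac{1-b}q+\kappa\ \ge\ \frac4{(1+b)p+(1-b)q}=\frac4{2p+bs}.$$
By symmetry, $6\beta_{pq}\ge4/(2r+bs)$ for $x>q$. For $p<x<q$,
$$6\beta_{pq}=\frac{1-b}{1-p}+\frac{1-b}q+\kappa=\frac1{b+z}.$$
One sixth of the left side of (8) is therefore at most
$$\frac1{2-\kappa}+\frac{p^2+r^2}2+\frac{bs^2}4+b^2+bz.$$
On the other hand,
$$\frac{\Gamma_{pq}}6=\frac{1+b}2+\frac{p^2+r^2}2+b^2.$$
The second expression minus the first equals $b\,\psi(z)$, where
$$\psi(z)=\frac12-\frac{s^2}4-z-\frac{1-s}{2(1-s^2+2z)}.$$
For fixed $s\in[0,1)$, the function $\psi$ is concave on $[0,s^2/4]$. Its endpoint values are
$$\psi(0)=\frac{s(1-s)(2+s)}{4(1+s)},\qquad \psi(s^2/4)=\frac{s(1-s)^2(2+s)}{2(2-s^2)}.$$
Both are nonnegative, and both are positive when $0<s<1$. This proves (8), with strict inequality when $0<q-p<1$. Hence (6) holds.

**Step 4: equality.** Suppose equality holds in (6). By Step 3, $\mu$ is either a point mass or is supported on $\{0,1\}$.

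Equality in Jensen's inequality also forces $\alpha_{pq}$ to be $\mu\otimes\mu$-almost everywhere constant. Since $\alpha_{00}=1/3$ and $\alpha_{01}=1/6$, the measure $\mu$ must be a point mass. So $\ell$ is a single tent.

By equality in (7), one of $g_\pm$ is affine. Thus $K$ is a triangle. This proves Proposition 7 and Theorem 3. ∎
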